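% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title
Solvable points on curves of arbitrary genus over local fields
\endtitle
\date
\enddate
\abstract We determine the genera $g$ such that every curve of genus $g$ over every local field with pseudo-algebraically closed residue field has a solvable point: they are $g\leq5$ and $g=7,9,12,13,14,18,23$. Curves which stay non-semi-stable over all solvable extensions contribute exactly one genus not reached by the semi-stable constructions, namely $17$. For every residue characteristic $p>0$ we also find the least genus in which such curves exist: it is $2$ when $p=2$, and $5(p-1)/2$ otherwise. As an application we show that solvable points do not satisfy the local-global principle over function fields.
\endabstract
\endtopmatter
\document

\heading 1. Introduction
\endheading

For a field $F$ write $F^{sol}$ for the composite of all finite Galois extensions of the perfection of $F$ which have solvable Galois group. A point of a variety over $F$ is {\it solvable} if it is defined over $F^{sol}$. Unless we say otherwise, curves are smooth, projective and geometrically irreducible. A local field is a complete discretely valued field with perfect residue field. A field is pseudo-algebraically closed, or PAC, if every geometrically integral variety over it has a rational point. Put
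$$\Cal N=\{6,8,10,11,15,16,19,20,21,22\}\cup\{g\in\Bbb Z\mid g\geq24\}.$$
Our main purpose is to prove the following
\proclaim{Theorem 1.1} Let $F$ be a local field whose residue field is PAC of characteristic $p\geq0$. If a curve of genus $g$ over $F$ has no solvable point, then either $g\in\Cal N$, or $g=17$ and $p=2$. Conversely, if every finite group is a Galois group over the residue field, then each of these genera occurs.
\endproclaim
P\'al proved in [16] that curves of genus $0,2,3$ and $4$ always have solvable points. He also constructed curves over local fields which have none, by arranging that the Galois group acts in a highly non-solvable way on the dual graph of a semi-stable reduction. K\'arolyi and P\'al [10] showed that $\Cal N$ is exactly the set of genera which this method reaches. In [17] P\'al treated genus one curves with a divisor of $p$-power degree, and discovered that wild ramification can survive all solvable extensions. He suggested that this phenomenon might produce examples in the missing genera, and singled out $23$. For number fields see the work of \c{C}iperiani--Wiles [3] and Rawson [18].

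Theorem 1.1 determines the reach of P\'al's suggestion: it gives $17$ and nothing else. The PAC hypothesis removes those obstructions which are merely inherited from the residue field. The examples of [16] and [10] are not of this kind, since they persist under every regular extension of the residue field. The proof starts from a criterion which needs no such hypothesis.
\proclaim{Theorem 1.2} Let $X$ be a curve of positive genus over a local field $F$. Let $Z$ be the geometric special fibre of the minimal regular model of $X$ over a finite Galois extension of $F$ over which this model is semi-stable. Then $X$ has a solvable point if and only if $\text{\rm Gal}(\overline F|F^{sol})$ fixes a closed point of $Z$.
\endproclaim
This criterion contains Theorem 1.1 of [17] (see Remark 2.5). Corollary 1.3 of [17] gives a curve, of unspecified genus, which is not semi-stable over any solvable extension. We prove a sharp form of this result. Put $g(2)=2$, and $g(p)=5(p-1)/2$ for every odd prime $p$.
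\proclaim{Theorem 1.3} Over a local field of residue characteristic $p>0$, every abelian variety of dimension less than $g(p)$, and every curve of genus $g$ with $2\leq g<g(p)$, has semi-stable reduction over a finite solvable Galois extension. For every $g\geq g(p)$ there is a curve of genus $g$ over a local field of residue characteristic $p$ such that neither the curve nor its Jacobian has this property.
\endproclaim
The existence statement in Theorem 1.1 also has a global consequence.
\proclaim{Corollary 1.4} Let $g\in\{12,13,14,18,23\}$. There is a function field $K$ of one variable over a PAC field of characteristic zero, and a curve of genus $g$ over $K$, which has a solvable point over the completion of $K$ at every place, but has no solvable point over $K$.
\endproclaim
We have not been able to decide P\'al's conjecture that every genus one curve over every field has a solvable point, nor the same question in genus $5$, $7$ and $9$. For these genera we only show that any counter-example over a local field forces one over the solvable closure of its residue field (Corollary 3.5).

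The paper is organised as follows. In the next section we prove Theorem 1.2. In the third section we analyse the Galois actions without fixed points on nodal curves of genus at most $23$. In the fourth section we construct the examples and complete the proof of Theorem 1.1. Theorem 1.3 is proved in the fifth section, and Corollary 1.4 in the last one.

\heading 2. Solvable points and fixed points of the reduction
\endheading

\definition{Notation 2.1} Let $F$ be a local field with valuation ring $\Cal O_F$ and residue field $\bold k_F$ of characteristic $p\geq0$. Fix an algebraic closure $\overline F$, with absolute value $|\cdot|$ and residue field $\overline{\bold k}$. Let $\Gamma_F=\text{Aut}(\overline F|F)$, and let $I_F$ be its inertia subgroup. We write
$$M=F^{sol},\qquad G=\text{Gal}(\overline F|M),\qquad I=G\cap I_F,$$
and let $\bold k$ be the residue field of $M$. For a finite group $\Phi$ let $\Phi^\infty$ be the last term of its derived series. All actions and homomorphisms of profinite groups are continuous.
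\enddefinition
\proclaim{Lemma 2.2} These objects have the following properties:
\roster
\item"$(i)$" $G$ has no non-trivial finite solvable quotient. In particular it acts trivially on every set with at most four elements.
\item"$(ii)$" We have $\bold k=\bold k_F^{sol}$ and $G/I=\text{\rm Gal}(\overline{\bold k}|\bold k)$. The group $I$ is pro-$p$, and it is trivial if $p=0$.
\item"$(iii)$" If $p>0$, every $G$-invariant homomorphism $I\rightarrow\Bbb F_p$ is zero.
\item"$(iv)$" If $\rho$ is a homomorphism of $\Gamma_F$ onto a finite group $\Phi$, then $\rho(G)=\Phi^\infty$ and $\rho(I)\supseteq[\Phi^\infty,\rho(I_F)]$.
\item"$(v)$" For every finite Galois extension $L|M$ and every real $c>1$ there is a $\beta\in L$ with $\text{\rm Tr}_{L|M}(\beta)=1$ and $|\beta|<c$.
\endroster
\endproclaim
\definition{Proof} Claim $(i)$ holds because an extension of solvable groups is solvable. Unramified extensions correspond to extensions of the residue field, and this gives the first half of $(ii)$. The field $M$ is closed under extracting roots, so its value group is divisible. Hence $I$ has trivial tame quotient, which is the second half.

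In the exact sequence
$$H^1(G,\Bbb F_p)\longrightarrow H^1(I,\Bbb F_p)^G\longrightarrow H^2(\bold k,\Bbb F_p)$$
the first term vanishes by $(i)$ and the last by Artin--Schreier theory. This proves $(iii)$. The group $\rho(G)$ is perfect and normal with solvable quotient, so it equals $\Phi^\infty$. Since $G$ and $I_F$ are both normal in $\Gamma_F$, we have $[G,I_F]\subseteq I$. This proves $(iv)$, which is the mechanism behind Lemma 5.2 of [17].

For $(v)$ take $\beta=1/[L:M]$ if $p=0$. If $F$ has characteristic $p>0$, take the $p^n$-th root of any element of trace one, with $n$ large. In mixed characteristic the completion $\widehat M$ is a perfectoid field, because every element of $M$ is a $p$-th power. For a finite extension of perfectoid fields the trace maps the maximal ideal onto the maximal ideal (see Section 6.6 of [7] and Section 1.6 of [11]). As $L$ is dense in $\widehat L=L\otimes_M\widehat M$, there is an $\alpha\in L$ with $|\alpha|\leq1$ and $|\text{Tr}(\alpha)|>1/c$. Take $\beta=\alpha/\text{Tr}(\alpha)$.\qed
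\enddefinition
\definition{Definition 2.3} A {\it $G$-curve} is a connected projective one-dimensional scheme $Z$ over $\overline{\bold k}$, with at worst nodes as singularities, together with an action of $G$ covering its action on $\overline{\bold k}$. We require that an open subgroup acts through a model of $Z$ over a finite extension of $\bold k$. A {\it fixed point} of $Z$ is a closed point fixed by $G$. The group $I$ acts through a finite $p$-group of $\overline{\bold k}$-automorphisms. If this group is trivial, then $Z$ descends to $\bold k$, and its fixed points are the $\bold k$-rational points.

Let $X$ be a curve of positive genus over $F$. By the semi-stable reduction theorem (see Section 10.4 of [14]) there is a finite Galois extension $F'|F$ such that the minimal regular model $\Cal X$ of $X_{F'}$ is semi-stable. By uniqueness $\text{Gal}(F'|F)$ acts on $\Cal X$. So the geometric special fibre $Z$ of $\Cal X$ is a $G$-curve. We call it a {\it reduction} of $X$.
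\enddefinition
The next argument is a non-linear form of the averaging used by Tate [19], and by Coates--Greenberg [4] for formal groups.
\proclaim{Proposition 2.4} If a reduction $Z$ of $X$ has a smooth fixed point $z$, then $X$ has a solvable point.
\endproclaim
\definition{Proof} Choose a finite Galois extension $L|M$ containing $F'$ such that $z$ is defined over its residue field, and put $\Gamma=\text{Gal}(L|M)$. Since $M$ is henselian, $\widehat L|\widehat M$ is Galois with group $\Gamma$. Let $\Cal O$ be the valuation ring of $\widehat L$ and let $\frak m$ be its maximal ideal. The group $\Gamma$ acts on the set $D$ of $\Cal O$-points of $\Cal X$ which reduce to $z$.

Let $A$ be the local ring of $\Cal X\otimes\Cal O$ at $z$. Call $t\in A$ a coordinate if it vanishes at $z$ and defines a map to the affine line over $\Cal O$ which is \'etale at $z$. By Hensel's lemma such a $t$ maps $D$ bijectively onto $\frak m$, and $A/(t)=\Cal O$. So every $f\in A$ has the form
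$$f=a+ut+t^2h,\qquad a,u\in\Cal O,\ h\in A,\tag2.4.1$$
where $u$ is a unit if $f$ is also a coordinate. It follows that $d(x,y)=|t(x)-t(y)|$ does not depend on $t$. Hence $d$ is a complete $\Gamma$-invariant metric on $D$.

For $x\in D$ put $r(x)=\max_{\sigma\in\Gamma}d(x,\sigma x)<1$. Suppose that $r=r(x)>0$. Choose $t$ with $t(x)=0$ and put $a_\sigma=t(\sigma x)$, so that $|a_\sigma|\leq r$. Expand $t$ as in (2.4.1) with respect to the coordinate $y\mapsto\sigma(t(\sigma^{-1}y))$. We get units $u_\sigma$ such that
$$|t(\sigma y)-a_\sigma-u_\sigma\sigma(t(y))|\leq|t(y)|^2\qquad(y\in D).\tag2.4.2$$
For $y=\tau x$ this gives
$$|a_{\sigma\tau}-a_\sigma-u_\sigma\sigma(a_\tau)|\leq r^2.\tag2.4.3$$
By Lemma 2.2$(v)$ there is a $\beta\in L$ of trace one with $|\beta|<r^{-1/4}$. Put $w=\sum_\tau\tau(\beta)a_\tau$. Then $|w|\leq r^{3/4}$, so there is a $y\in D$ with $t(y)=w$. Since $\beta$ has trace one,
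$$a_\sigma+u_\sigma\sigma(w)-w=\sum_{\tau\in\Gamma}\sigma\tau(\beta)\big(a_\sigma+u_\sigma\sigma(a_\tau)-a_{\sigma\tau}\big).$$
By (2.4.3) the right hand side has absolute value at most $r^{7/4}$. Using (2.4.2) we conclude that $d(x,y)\leq r^{3/4}$ and $r(y)\leq r^{3/2}$. Repeating this step produces a Cauchy sequence whose limit is fixed by $\Gamma$. Thus $X$ has an $\widehat M$-point.

Choose an \'etale map from a Zariski neighbourhood of this point in $X_M$ to the affine line. By the inverse function theorem some nearby $\widehat M$-point has its image in $M$, and so it is algebraic over $M$. As $M$ is perfect and henselian, it is algebraically closed in $\widehat M$. Hence this point lies in $X(M)$.\qed
\enddefinition
\definition{Proof of Theorem 1.2} A point of $X(M)$ reduces to a fixed point of $Z$. For the converse we may assume, by Proposition 2.4, that the fixed point $z$ is a node. Replace $F'$ by a larger Galois extension of $F$ with ramification index $e\geq2$ over $F'$. The new reduction maps equivariantly to $Z$, and the fibre over $z$ is a chain of $e-1$ projective lines (see Section 10.3 of [14]).

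The group $G$ acts on the $e$ nodes lying on this chain through a group of order at most two, hence trivially. So it stabilises a line $R$ of the chain and fixes the two nodes on it. Then $I$ acts on $R$ through a finite $p$-subgroup of $\overline{\bold k}^*$, which is trivial. Therefore $R$ descends to a conic over $\bold k$ with a rational point. This conic has a third rational point, which is a smooth fixed point of the new reduction. Proposition 2.4 now applies.\qed
\enddefinition
\definition{Remark 2.5} Suppose that $p>0$ and that $X$ has genus one and a divisor of degree $p^n$. If $Z$ is singular, it is a polygon, and $G$ acts on its nodes through a dihedral group, so it fixes them. Otherwise the divisor specialises to a $G$-stable divisor $D$ on $Z$. The points $z$ with $p^nz\sim D$ form a torsor under the cyclic group $\text{Pic}^0(Z)[p^n](\overline{\bold k})$. So $G$ permutes them through a solvable group, and therefore fixes them. This recovers Theorem 1.1 of [17].
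\enddefinition

\heading 3. Nodal curves without fixed points
\endheading

A finite graph, possibly with loops and multiple edges, is {\it without solvable orbits} if its automorphism group acts on each of its orbits through a non-solvable quotient. The cyclomatic number of a graph is its first Betti number.
\proclaim{Theorem (K\'arolyi--P\'al) 3.1} There is a connected graph without solvable orbits of cyclomatic number $g$ if and only if $g\in\Cal N$.
\endproclaim
\definition{Proof} This is the main theorem of [10].\qed
\enddefinition
\proclaim{Corollary 3.2} If no irreducible component of a $G$-curve $Z$ is stable under $G$, then the arithmetic genus of $Z$ lies in $\Cal N$.
\endproclaim
\definition{Proof} At each vertex of the dual graph of $Z$ attach as many numbered loops as the geometric genus of the corresponding component. The cyclomatic number of the resulting graph is the arithmetic genus of $Z$. The group $G$ acts on this graph and fixes no vertex. By Lemma 2.2$(i)$ it fixes no edge either. So on each orbit of the full automorphism group it induces a non-trivial perfect group, and Theorem 3.1 applies.\qed
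\enddefinition
It remains to study the components which are stable under $G$.
\proclaim{Proposition 3.3} Let $Y$ be a smooth $G$-curve of genus $\gamma$ without fixed points, and let $P$ be the image of $I$ in its automorphism group. Assume that $Y/P$ has a fixed point. Then either $\gamma\geq25$, or $p=2$ and $\gamma\in\{17,21\}$. If $\gamma=17$, then $P$ has a $G$-stable subgroup $V\cong\Bbb F_2^3$ which acts freely on $Y$, and $G$ maps onto $GL(V)$.
\endproclaim
\definition{Proof} Let $Q$ be minimal among the $G$-stable subgroups of $P$ for which $B=Y/Q$ has a fixed point. Then $Q\neq1$, so $p>0$. Let $Q'$ be a maximal proper $G$-stable subgroup of $Q$. It is normal in $P$, since $P$ is the image of a subgroup of $G$. The $p$-group $V=Q/Q'$ has no proper non-trivial $G$-stable subgroup. So its Frattini subgroup is trivial, and it is a simple $\Bbb F_p[G]$-module. The curve $W=Y/Q'$ has no fixed point, and $W\rightarrow B$ is a Galois cover with group $V$.

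Let $b$ be any fixed point of $B$. The inertia group of the cover at $b$ is a submodule of $V$. It is not $V$, as otherwise the unique point above $b$ would be fixed. So $b$ is not a branch point. It follows that every $G$-orbit of branch points has at least five elements.

Moreover the fibre over $b$ is a $V$-torsor on which $G$ acts by affine maps without a fixed point. By Lemma 2.2$(i)$ the image of $G$ in $GL(V)$ is therefore not solvable. The groups $GL_1(\Bbb F_p)$, $GL_2(\Bbb F_2)$, $GL_2(\Bbb F_3)$ and the proper subgroups of $GL_3(\Bbb F_2)$ are solvable. Hence $\dim V\geq2$, and one of the following holds: $|V|=8$ and $G$ maps onto $GL(V)$; or $|V|=16$; or $|V|\geq25$.

Let $h$ and $w$ be the genera of $B$ and $W$. If $R$ is the degree of the different of the cover, then
$$2w-2=|V|(2h-2)+R.$$
Suppose first that $R=0$. Then $\dim V$ is at most the $p$-rank of $B$, so $h\geq\dim V$, and $w=1+|V|(h-1)$. This number is $17$ when $|V|=8$ and $h=3$, and is at least $25$ in all other cases.

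Suppose now that $R>0$. A point of $W$ whose inertia group has order $e>1$ is wildly ramified, so its different exponent is at least $2(e-1)$. A branch point therefore contributes at least $2|V|(1-1/e)\geq|V|$ to $R$. Thus $R\geq5|V|$ and $2w-2\geq3|V|$. If $|V|\geq16$ we get $w\geq25$.

If $|V|=8$, then $G$ permutes transitively the seven subgroups of order two of $V$, and also the seven subgroups of order four. Consider one orbit of branch points. If $e=8$ it contributes at least $5\cdot14=70$ to $R$. If $e=4$ it contributes at least $7\cdot12=84$. If $e=2$ its size is divisible by seven, there are four points above each of its members, and their common different exponent is even. So it contributes a multiple of $56$. Hence $R=56$ or $R\geq70$. As $w=8h-7+R/2$, we get $w=21$ or $w\geq28$.

In every case $w\geq17$. If $Q'\neq1$, then $\gamma\geq2w-1\geq33$. Otherwise $Y=W$, and the claim follows from the cases above.\qed
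\enddefinition
\proclaim{Proposition 3.4} Let $Z$ be a reduction of a curve of genus $g\geq1$, and assume that $Z$ is singular and has no fixed point. Let $Y$ be the normalisation of a $G$-stable component of $Z$, and let $\gamma$ be its genus. Then:
\roster
\item"$(i)$" we have $g\geq\gamma+4$,
\item"$(ii)$" if $Y$ satisfies the hypothesis of Proposition 3.3 and $\gamma=17$, then $g\geq24$.
\endroster
\endproclaim
\definition{Proof} Let $\Omega\subset Y$ be the non-empty set of points lying over nodes of $Z$. Delete the vertex of $Y$ from the topological realisation of the dual graph. The connected components of what remains divide $\Omega$ into blocks $\Omega_1,\ldots,\Omega_r$, which are permuted by $G$. Let $\gamma_i$ be the arithmetic genus of the subcurve belonging to the $i$-th component, with $\gamma_i=0$ if this component is just the interior of a loop. Then
$$g-\gamma=\sum_{i=1}^r\delta_i,\qquad\delta_i=\gamma_i+|\Omega_i|-1.$$
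If $\delta_i=0$, then the subcurve is a tree of projective lines attached at a single point. It then contains a line meeting the rest of $Z$ in one point, contradicting the minimality of the model. So every $\delta_i$ is positive.

If $g-\gamma\leq3$, then there are at most three blocks, each with at most four elements. By Lemma 2.2$(i)$ the group $G$ fixes $\Omega$ pointwise, which is impossible. This proves $(i)$.

For $(ii)$ let $V$ be the group in Proposition 3.3. It lies in the image of $I$, so it permutes the blocks. Let $V_1$ be the stabiliser of $\Omega_1$ in $V$. If $V_1=0$, then $r\geq8$. If $V_1=V$, then $|\Omega_1|\geq8$ because $V$ acts freely, so $\delta_1\geq7$. Otherwise $V_1$ has seven conjugates under $G$, each of which is the stabiliser of a block, so $r\geq7$. In all cases $g-\gamma\geq7$.\qed
\enddefinition
\proclaim{Corollary 3.5} Let $F$ be any local field and let $g\in\{1,5,7,9\}$. Assume that every curve over $\bold k_F^{sol}$ whose genus lies in $\{1,5,7,9\}$ and is at most $g$ has a rational point. Then every curve of genus $g$ over $F$ has a solvable point.
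\endproclaim
\definition{Proof} Curves of genus $0,2,3,4$ over $\bold k$ have rational points by Theorem 1.6 of [16]. Let $Z$ be a reduction of a counter-example. By Theorem 1.2 it has no fixed point, and by Corollary 3.2 it has a $G$-stable component. Let $Y$, $\gamma$ and $P$ be as above. If $P\neq1$, then the genus of $Y/P$ is at most $(\gamma+1)/2\leq\min(5,g)$. So $Y/P$ has a fixed point, contradicting Proposition 3.3. If $P=1$, then $Y$ descends to a curve over $\bold k$ without rational points, so $\gamma$ is $6$ or $8$. Then $Z$ is singular and $g-\gamma\leq3$, contradicting Proposition 3.4.\qed
\enddefinition

\heading 4. Curves without solvable points over local fields
\endheading

We first recall the construction of [16], in the generality which we need.
\proclaim{Proposition 4.1} Let $F$ be a local field such that every finite group is a Galois group over $\bold k_F$. For every $g\in\Cal N$ there is a curve of genus $g$ over $F$ without solvable points.
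\endproclaim
\definition{Proof} Let $\Delta$ be a graph of cyclomatic number $g$ as in Theorem 3.1, and let $H=\text{Aut}(\Delta)^\infty$. This normal subgroup acts non-trivially on each orbit of $\text{Aut}(\Delta)$, so it fixes no vertex. After orienting the loops we get an action of $H$ on the set of half-edges. Choose a Galois extension $\bold k_1|\bold k_F$ with group $H$. Since $\bold k_F$ is infinite, the primitive element theorem gives an $H$-equivariant injection of the set of half-edges into $\bold k_1$.

Take a projective line over $\bold k_1$ for each vertex, and for each edge identify the two points labelled by its half-edges. The result descends to a geometrically connected nodal curve of arithmetic genus $g$ over $\bold k_F$. Every such curve is the special fibre of a proper flat $\Cal O_F$-scheme with smooth generic fibre $X$ (Theorem B.2 of [2]). By Lemma 2.2$(iv)$ the group $G$ maps onto $H$. A point of $X(M)$ would reduce to a fixed point, and the one or two components through it would be stable under $H$. This is impossible.\qed
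\enddefinition
For the rest of the construction let $F$ be a local field whose residue field is PAC of characteristic $2$ and has a Galois extension $\bold k_1$ with group $H=GL_3(\Bbb F_2)$.
\proclaim{Lemma 4.2} There is a curve $B$ of genus three over $\bold k_F$, with Jacobian $J$, such that $V=J[2](\overline{\bold k})$ has order eight and the Galois action on $V$ induces an isomorphism $H\rightarrow GL(V)$.
\endproclaim
\definition{Proof} Let $B_0$ be the Klein quartic over $\Bbb F_2$, given by
$$(x^2+y^2+z^2+xy+yz+zx)^2+xyz(x+y+z)=0.$$
This form is symmetric and is unchanged by $x\mapsto x+y$, so it is invariant under $H$. Its partial derivatives vanish simultaneously only at the seven $\Bbb F_2$-points of the plane, and these do not lie on $B_0$. So $B_0$ is smooth.

The restriction of the form to $z=0$ is a square. Hence each of the seven $\Bbb F_2$-lines $\ell$ cuts out a divisor $2D_\ell$ on $B_0$. As $B_0$ is not hyperelliptic, the seven classes $[D_\ell]$ are distinct. Their differences lie in the group of geometric $2$-torsion points of the Jacobian, which has order at most eight. So this group has order eight and is generated by these differences. In particular its elements are defined over $\Bbb F_2$.

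If $H$ acted trivially on this group, it would act on the square roots of the canonical class by translations, and hence trivially, since $H$ is perfect. But $H$ permutes the classes $[D_\ell]$ transitively. As $H$ is simple, it therefore acts faithfully. Now let $B$ be the twist of $B_0\otimes\bold k_F$ by the $H$-extension $\bold k_1|\bold k_F$.\qed
\enddefinition
We consider $V$ also as an \'etale group scheme over $\Cal O_F$.
\proclaim{Lemma 4.3} There is a class $c\in H^1(F,V)$ whose restriction to $I$ is not zero.
\endproclaim
\definition{Proof} Let $F_1|F$ be the unramified extension with residue field $\bold k_1$, and let $\pi$ be a uniformizer of $F$. Choose $a\in\Cal O_{F_1}$ whose reduction generates a normal basis of $\bold k_1|\bold k_F$. Let $\chi\in H^1(F_1,\Bbb F_2)$ be the character defined by $x^2=1+\pi a$ if $F$ has characteristic zero, and by $x^2+x=a/\pi$ otherwise. The sum of any non-empty set of $H$-conjugates of $\chi$ is defined by an equation of the same shape, with a unit in place of $a$. So it is ramified.

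By Shapiro's lemma $\chi$ thus gives a class in $H^1(F,\Bbb F_2[H])$ whose restriction to $I_F$ is a surjective homomorphism. Let $c$ be its image under a surjection of modules $\Bbb F_2[H]\rightarrow V$. A cocycle representing $c$ gives a surjection of $\Gamma_F$ onto the perfect group $V\rtimes H$ which maps $I_F$ onto $V$. By Lemma 2.2$(iv)$ it maps $I$ onto $V$ as well.\qed
\enddefinition
\proclaim{Proposition 4.4} There is a curve of genus $17$ over $F$ which has potentially good reduction and has no solvable point.
\endproclaim
\definition{Proof} The curve $B$ has a rational point since $\bold k_F$ is PAC, so it embeds in $J$. Let $J[2]^0$ be the identity component of $J[2]$. Multiplication by two induces an \'etale isogeny $J/J[2]^0\rightarrow J$ with kernel $V$. Its pull-back to $B$ is a $V$-torsor $W\rightarrow B$, which is geometrically connected (see Section 9 of [15]). The genus of $W$ is $1+8\cdot2=17$.

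Lift $B$ to a smooth projective curve $\Cal B$ over $\Cal O_F$. By proper base change $W$ lifts to a $V$-torsor $\Cal W\rightarrow\Cal B$. Let $X\rightarrow\Cal B_F$ be a $V$-torsor with class $[\Cal W_F]+c$, where $c$ is as in Lemma 4.3. Over $\overline F$ it is isomorphic to $\Cal W_F$, so it is a curve of genus $17$ with potentially good reduction.

Suppose that a point of $X(M)$ maps to $b\in\Cal B(M)$. Then $b^*[\Cal W]+c=0$ in $H^1(G,V)$. By properness $b$ extends to the valuation ring of $M$. So $b^*[\Cal W]$ is unramified, that is, it restricts to zero on $I$. This contradicts the choice of $c$.\qed
\enddefinition
\definition{Proof of Theorem 1.1} The second statement follows from Propositions 4.1 and 4.4. (Residue fields satisfying its hypothesis exist in every characteristic, by Corollary 23.1.2 of [6].)

For the first, let $X$ be a curve of genus $g\notin\Cal N$ without solvable points. Then $g\leq23$, and $g\geq1$ because conics have quadratic points. By Theorem 1.2 a reduction $Z$ of $X$ has no fixed point. By Corollary 3.2 it has a $G$-stable component. Let $Y$ be its normalisation, let $\gamma$ be the genus of $Y$, and let $P$ be the image of $I$ in the automorphism group of $Y$.

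The curve $Y/P$ descends to $\bold k$. This field is PAC, being algebraic over a PAC field (Corollary 11.2.5 of [6]). So $Y/P$ has a fixed point, and Proposition 3.3 gives $p=2$ and $\gamma\in\{17,21\}$. If $Z$ were singular, Proposition 3.4 would give $g\geq24$. Hence $g=\gamma$, and as $21\in\Cal N$ we get $g=17$.\qed
\enddefinition

\heading 5. Semi-stable reduction over solvable extensions
\endheading

\definition{Notation 5.1} In this section $F$ is a local field of residue characteristic $p>0$, and $l\neq p$ is a prime. For an abelian variety $A$ over $F$ let $V_l(A)$ be its rational $l$-adic Tate module.
\enddefinition
\proclaim{Lemma 5.2} The following are equivalent:
\roster
\item"$(i)$" $A$ has semi-stable reduction over a finite solvable Galois extension of $F$,
\item"$(ii)$" $I$ acts trivially on $V_l(A)$,
\item"$(iii)$" $I$ acts trivially on $A[l]$.
\endroster
\endproclaim
\definition{Proof} The kernel of the reduction map $GL_n(\Bbb Z_l)\rightarrow GL_n(\Bbb F_l)$ is pro-$l$, while $I$ is pro-$p$. So $I$ acts through a finite $p$-group, and $(ii)$ is equivalent to $(iii)$.

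By Grothendieck's theorems (Proposition 3.5, Th\'eor\`eme 3.6 and Corollaire 3.8 of [9]) the elements of $I_F$ which act unipotently on $V_l(A)$ form an open subgroup $I'$, and $A$ is semi-stable over $F'$ exactly when $I_{F'}\subseteq I'$. The group $I$ is the intersection of the groups $I_{F'}$ over all finite solvable Galois extensions $F'|F$. By compactness $(i)$ is therefore equivalent to $I\subseteq I'$. This is equivalent to $(ii)$, since a unipotent matrix of finite order over $\Bbb Q_l$ is trivial.\qed
\enddefinition
\proclaim{Proposition 5.3} If $\dim A<g(p)$, then $A$ satisfies the conditions of Lemma 5.2.
\endproclaim
\definition{Proof} We may choose $l$ to be a primitive root modulo $p$. Let $P$ be the image of $I$ in $GL(V_l(A))$, and suppose that $P\neq1$. Let $\Sigma$ be the set of non-trivial irreducible characters of $P$ which occur in $V_l(A)\otimes\overline{\Bbb Q}_l$. The groups $G$ and $\text{Gal}(\overline{\Bbb Q}_l|\Bbb Q_l)$ act on $\Sigma$. The two actions commute, and the second factors through an abelian group.

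The image of a non-trivial irreducible representation of $P$ contains a scalar of order $p$. So each orbit of $\text{Gal}(\overline{\Bbb Q}_l|\Bbb Q_l)$ has at least $p-1$ elements. The dimension of $V_l(A)$ is less than $5(p-1)$ if $p$ is odd, and at most two if $p=2$. Hence there are at most four such orbits. Moreover the degree $d$ of a member of $\Sigma$, which is a power of $p$, satisfies $d=1$ or $d=p\leq3$.

By Lemma 2.2$(i)$ the group $G$ stabilises each of these orbits. It commutes there with a transitive abelian group, so it acts through an abelian group, hence trivially. Thus $G$ acts on the image $Q$ of $P$ in any non-trivial irreducible constituent.

If $d=1$, then $Q$ is cyclic, and we put $U=Q/Q^p$. If $d=p$, the constituent is induced from a character of a normal subgroup $Q_0$ of index $p$ in $Q$. This subgroup acts diagonally and contains the centre $Z(Q)$. So $Q_0/Z(Q)$ embeds in the $p$-power torsion of the diagonal torus of $PGL_p$. That torsion group is $\Bbb Q_p(\zeta_p)/\Bbb Z_p[\zeta_p]$, with a generator of $Q/Q_0$ acting as $\zeta_p$. Its finite submodules are cyclic, so $Q/Z(Q)$ is generated by two elements. In this case let $U$ be the Frattini quotient of $Q/Z(Q)$.

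In both cases $U$ is a non-zero $G$-equivariant quotient of $I$, and is isomorphic to $\Bbb F_p$, $\Bbb F_2^2$ or $\Bbb F_3^2$. Its automorphism group is solvable, so $G$ acts trivially on it. This contradicts Lemma 2.2$(iii)$.\qed
\enddefinition
The example for $p=2$ below is a twist of one of the supersingular curves of van der Geer and van der Vlugt [8]. Their automorphisms were used to produce large wild monodromy by Lehr and Matignon [13].
\proclaim{Proposition 5.4} There is a local field $F$ of characteristic $p$ and a stable curve $X_0$ of compact type and genus $g(p)$ over $F$, with a smooth rational point, such that $I$ acts non-trivially on the $l$-torsion of its Jacobian.
\endproclaim
\definition{Proof} First let $p$ be odd. Let $\bold k_1$ be the perfection of $\overline{\Bbb F}_p(a_1,\ldots,a_5)$, let $\bold k_F$ be the fixed field of $A_5$, and let $F=\bold k_F((t))$. Over $\bold k_1((t))$ consider the five curves
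$$T_i:\ y^2=x^p-x-a_i/t$$
of genus $(p-1)/2$. Attach the point at infinity of $T_i$ to the point $a_i$ of a projective line. The result descends to a stable curve $X_0$ of compact type and genus $g(p)$ over $F$. The point $0$ of the line is a smooth rational point.

Choose $b_i$ with $b_i^p-b_i=a_i/t$. The Galois group of the splitting field of these equations over $F$ is $\Phi=\Bbb F_p^5\rtimes A_5$, and its inertia subgroup is $\Bbb F_p^5$. As $[\Phi^\infty,\Bbb F_p^5]\neq0$, Lemma 2.2$(iv)$ gives a $\sigma\in I$ which moves some $b_i$. The substitution $x\mapsto x+b_i$ identifies $T_i$ with the constant curve $y^2=x^p-x$. So $\sigma$ acts on the Tate module of its Jacobian as a non-trivial translation of $x$ does. The quotient by such a translation has genus zero, so this action is not trivial.

Now let $p=2$. Let $\bold k_F$ be the perfection of $\overline{\Bbb F}_2(a)$, let $F=\bold k_F((t))$, and let $X_0$ be the genus two curve
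$$y^2+y=x^5+ax^3+x/t.$$
Its point at infinity is rational. Consider the additive polynomial
$$E(b)=b^{16}+a^4b^8+a^2b^2+b=b(b^5+a^2b+1)(b^{10}+a^2b^6+b^5+1).$$
Let $V\cong\Bbb F_2^4$ be its group of roots and $H$ its Galois group over $\bold k_F$. The quintic factor is separable and linear in $a^2$, so it is irreducible over $\bold k_F$. Hence $H$ contains an element of order five, and such an element acts irreducibly on $V$. In particular the roots of the quintic span $V$, and $H\subseteq S_5$. The Newton polygon of $E$ at $a=\infty$ has a side of slope $-1/3$, so $3$ divides $|H|$ as well. Therefore $H$ contains $A_5$.

Let $b$ be a root of $E(b)=t^{-4}$. The Galois group $\Phi$ of this equation over $F$ is a subgroup of $V\rtimes H$ which maps onto $H$. Since $b$ has valuation $-1/4$, the inertia subgroup of $\Phi$ is a non-zero submodule of $V$, so it is $V$. By Lemma 2.2$(iv)$ some $\sigma\in I$ moves $b$.

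Put $\beta=b^4+ab^2+t^{-1}$ and $\alpha=ab+\beta^2$, so that $\alpha^2=b$. Choose $\epsilon$ with $\epsilon^2+\epsilon=b^5+ab^3+b/t$. The substitution
$$x=u+b,\qquad y=v+\alpha u^2+\beta u+\epsilon$$
identifies $X_0$ with the constant curve $v^2+v=u^5+au^3$. So $\sigma$ acts on the Tate module through an automorphism of this curve which covers $u\mapsto u+\sigma(b)-b$. A non-trivial automorphism of a curve of genus two acts non-trivially on the Tate module of its Jacobian. In both cases the claim now follows from Lemma 5.2.\qed
\enddefinition
\definition{Proof of Theorem 1.3} The first statement follows from Proposition 5.3, because a curve of genus at least two has semi-stable reduction if and only if its Jacobian does (Theorem 2.4 of [5]).

Let $g\geq g(p)$. If $g>g(p)$, attach to the curve of Proposition 5.4 a curve of genus $g-g(p)$, identifying a smooth rational point on each. We get a stable curve $X_1$ of compact type and genus $g$ such that $I$ acts non-trivially on the $l$-torsion of its Jacobian.

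The scheme of tricanonically embedded stable curves of genus $g$ is smooth, and the singular curves form a divisor in it (Corollaries 1.7 and 1.9 of [5]). So there are $F$-points arbitrarily close to a point representing $X_1$ which represent smooth curves $X$. Over the open locus of curves of compact type the $l$-torsion of the Jacobian is finite and \'etale. By Krasner's lemma its fibres over sufficiently close $F$-points are isomorphic. Hence $I$ acts non-trivially on the $l$-torsion of the Jacobian of $X$, and Lemma 5.2 completes the proof.\qed
\enddefinition

\heading 6. The failure of the local-global principle
\endheading

Theorem 1.1 will supply the local points in Corollary 1.4. To exclude global points we use the fact that the divisor class of a closed point restricts its reduction. A restriction of this kind is used by Viray and Vogt [20] to study ramification.
\definition{Notation 6.1} Fix $g\in\{12,13,14,18,23\}$. Let $K_0$ be the function field of the moduli space of complex curves of genus $g$, and let $X$ be the generic curve over $K_0$. We need two known facts. The group $\text{Pic}(X)$ is generated by the canonical sheaf $\omega$ (Franchetta's conjecture; see [1]). The Jacobian $J$ of $X$ is geometrically simple (see [12]).

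Let $\Delta$ be the locus of stable curves consisting of a curve $Y$ of genus $g-10$ and five disjoint curves $T_i$ of genus two, where $T_i$ meets $Y$ in a single point $q_i$. It has codimension five and its generic member has no non-trivial automorphisms. So the local ring of the moduli space of stable curves at its generic point is regular and carries a universal curve. Let $v$ be the order valuation of this ring. Its residue field $\kappa$ is purely transcendental of degree four over $\Bbb C(\Delta)$, and so has transcendence degree $3g-4$ over $\Bbb C$.

The smoothing parameters of the five nodes form, \'etale locally, a regular system of parameters. They have valuation one, so the stable model of $X$ at $v$ is regular. Since $\Cal M_{g-10,5}\times\Cal M_{2,1}^5$ is irreducible, the absolute Galois group of $\kappa$ permutes the $T_i$ through the whole of $S_5$.

Lift a transcendence basis of $\kappa|\Bbb C$ to $K_0$, and let $k_0$ be the algebraic closure in $K_0$ of the field which it generates over $\Bbb C$. Then $K_0|k_0$ is a function field of one variable, and $v$ is one of its places. Choose a regular extension $k_1|k_0$ with $k_1$ PAC (Proposition 13.4.6 of [6]), and let $K$ be the fraction field of $K_0\otimes_{k_0}k_1$. The place $v$ extends to $K$ with the same uniformizer and with residue field $\kappa\otimes_{k_0}k_1$. So over $K$ the model is still regular, and the $T_i$ are still permuted through $S_5$.
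\enddefinition
\proclaim{Lemma 6.2} Every line bundle on $X_K$ has a positive power which is a power of $\omega$.
\endproclaim
\definition{Proof} A $K$-point of $\text{Pic}^d_{X/K_0}$ is given by a rational map from $U_{K_0}$ to $\text{Pic}^d_{X/K_0}$, for some smooth projective geometrically irreducible variety $U$ over $k_0$. Suppose that this map is not constant. Since $J$ is geometrically simple, it is then geometrically a quotient of the Albanese variety of $U$. So $J$, together with its polarisation, is defined over $\overline k_0$. By Torelli's theorem the moduli point of $X$ is algebraic over $k_0$, which is false.

Hence every $K$-point of the Picard scheme of $X$ is defined over $K_0$. The obstruction to representing such a point by a line bundle on $X$ lies in the Brauer group of $K_0$, which is a torsion group. So a positive multiple of the point lies in $\text{Pic}(X)=\Bbb Z\omega$.\qed
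\enddefinition
\definition{Proof of Corollary 1.4} The completion of $K$ at any place of $K|k_1$ is a local field whose residue field is finite over $k_1$, and hence is PAC. By Theorem 1.1 the curve $X$ has a solvable point over it.

Suppose that $X_K$ has a solvable point, and let $D$ be the sum of its conjugates over $K$. By Lemma 6.2 there are positive integers $m,n$ and a section $s$ of $\omega^{\otimes m}$ with divisor $nD$. Let $F$ be the completion of $K$ at $v$, and let $\Cal X$ be the stable model over $\Cal O_F$. As $K^{sol}|K$ is Galois, all geometric points of $D$ lie in $X(F^{sol})$. So they reduce to fixed points. By Lemma 2.2$(iv)$ the group $G$ permutes the disjoint curves $T_i$ through $A_5$. Therefore the closure $\overline D$ of $D$ in $\Cal X$ meets none of them.

Consider $s$ as a rational section of the $m$-th power of the relative dualising sheaf of the regular scheme $\Cal X$. The $T_i$ are conjugate, so after multiplying $s$ by a power of a uniformizer its divisor is $n\overline D+aY$ for some integer $a$. Restricting to $T_1$ gives $m(K_{T_1}+q_1)\sim aq_1$, where $K_{T_1}$ is a canonical divisor. Comparing degrees we get $a=3m$, and hence
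$$m(K_{T_1}-2q_1)\sim0.$$
On a curve of genus two only finitely many points $q_1$ satisfy this relation, so it defines a proper closed subset of $\Cal M_{2,1}$. But $(T_1,q_1)$ is the generic pointed curve of genus two. This contradiction completes the proof.\qed
\enddefinition

\Refs
\ref\no 1\by E. Arbarello and M. Cornalba\paper The Picard groups of the moduli spaces of curves\jour Topology\vol 26\yr 1987\pages 153--171\endref

\ref\no 2\by M. Baker\paper Specialization of linear systems from curves to graphs\paperinfo with an appendix by B. Conrad\jour Algebra Number Theory\vol 2\yr 2008\pages 613--653\endref

\ref\no 3\by M. \c{C}iperiani and A. Wiles\paper Solvable points on genus one curves\jour Duke Math. J.\vol 142\yr 2008\pages 381--464\endref

\ref\no 4\by J. Coates and R. Greenberg\paper Kummer theory for abelian varieties over local fields\jour Invent. Math.\vol 124\yr 1996\pages 129--174\endref

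\ref\no 5\by P. Deligne and D. Mumford\paper The irreducibility of the space of curves of given genus\jour Publ. Math. Inst. Hautes \'Etudes Sci.\vol 36\yr 1969\pages 75--109\endref

\ref\no 6\by M. Fried and M. Jarden\book Field arithmetic\bookinfo third edition\publ Springer\publaddr Berlin\yr 2008\endref

\ref\no 7\by O. Gabber and L. Ramero\book Almost ring theory\bookinfo Lecture Notes in Math. 1800\publ Springer\publaddr Berlin\yr 2003\endref

\ref\no 8\by G. van der Geer and M. van der Vlugt\paper Reed--Muller codes and supersingular curves. I\jour Compositio Math.\vol 84\yr 1992\pages 333--367\endref

\ref\no 9\by A. Grothendieck\paper Mod\`eles de N\'eron et monodromie\inbook SGA 7 I, Expos\'e IX\bookinfo Lecture Notes in Math. 288\publ Springer\yr 1972\pages 313--523\endref

\ref\no 10\by Gy. K\'arolyi and A. P\'al\paper The cyclomatic number of connected graphs without solvable orbits\paperinfo available at ir.cwi.nl/pub/11906\jour J. Ramanujan Math. Soc.\endref

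\ref\no 11\by K. Kedlaya\paper New methods for $(\varphi,\Gamma)$-modules\jour Res. Math. Sci.\vol 2\yr 2015\endref

\ref\no 12\by S. Koizumi\paper The ring of algebraic correspondences on a generic curve of genus $g$\jour Nagoya Math. J.\vol 60\yr 1976\pages 173--180\endref

\ref\no 13\by C. Lehr and M. Matignon\paper Wild monodromy and automorphisms of curves\jour Duke Math. J.\vol 135\yr 2006\pages 569--586\endref

\ref\no 14\by Q. Liu\book Algebraic geometry and arithmetic curves\publ Oxford University Press\publaddr Oxford\yr 2002\endref

\ref\no 15\by J. Milne\paper Jacobian varieties\inbook Arithmetic geometry (Storrs, Conn., 1984)\pages 167--212\publ Springer\publaddr New York\yr 1986\endref

\ref\no 16\by A. P\'al\paper Solvable points on projective algebraic curves\jour Canad. J. Math.\vol 56\yr 2004\pages 612--637\endref

\ref\no 17\by A. P\'al\paper Solvable points on genus one curves over local fields\paperinfo arXiv:1202.2548, whose numbering we follow; published in two parts, in J. Inst. Math. Jussieu (2013) and, as {\it Curves which do not become semi-stable after any solvable extension}, in Rend. Sem. Mat. Univ. Padova 129 (2013), 265--276\endref

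\ref\no 18\by J. Rawson\paper Some obstructions to solvable points on higher genus curves\jour J. Th\'eor. Nombres Bordeaux\vol 36\yr 2024\pages 1009--1019\endref

\ref\no 19\by J. Tate\paper $p$-divisible groups\inbook Proceedings of a conference on local fields (Driebergen, 1966)\publ Springer\publaddr Berlin\yr 1967\pages 158--183\endref

\ref\no 20\by B. Viray and I. Vogt\paper Likely and unlikely ramification of algebraic points on curves\paperinfo arXiv:2610.17262\yr 2026\endref
\endRefs
\enddocument
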